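\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{\bf Self-injective Rings Which Are Unions of Noetherian Subrings
\thanks{2020 {\it Mathematics Subject Classification}. 16D50, 16L60, 16L30, 16K40.}
\thanks{{\it Key words and phrases}. self-injective rings, quasi-Frobenius
rings, dual bimodules, Erd\H{o}s--Kaplansky theorem, Faith's Conjecture.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
Faith's Conjecture asserts that a semiprimary right self-injective ring is
quasi-Frobenius. We prove it, more generally for left perfect rings, when the
ring is a directed union of fewer than continuum many right noetherian subrings.
We also show that any right self-injective ring which is the union of a chain of
right artinian subrings is quasi-Frobenius. No base field and no hypothesis on
the residue division rings is needed. The main tool is a version of the
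Erd\H{o}s--Kaplansky theorem which computes the dimension of a dual bimodule on
the opposite side. The conjecture in full generality is not settled here, but we
obtain a dichotomy which any counterexample must satisfy.
\end{abstract}

\vspace{0.8cm}

\centerline{\bf 1. Introduction}

\vspace{0.2cm}

Let $R$ be a ring with Jacobson radical $J$. For a subset $X$ of $R$, we write
$l(X)$ (resp. $r(X)$) for its left (resp. right) annihilator. Recall that $R$ is
{\it semiprimary} if $R/J$ is semisimple and $J$ is nilpotent, and that $R$ is
{\it quasi-Frobenius} if it is artinian and self-injective on both sides.

A right noetherian right self-injective ring is quasi-Frobenius, so for such
rings self-injectivity is left-right symmetric. Osofsky's work [O] led to the
question whether a left perfect right self-injective ring must be
quasi-Frobenius. The assertion that this is so for semiprimary rings is known as
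Faith's Conjecture ({\bf FC}); see [NY], and see [PD] for a recent account.

A right self-injective ring $R$ is known to be quasi-Frobenius in each of the
following cases: (1) $R$ is left perfect and left self-injective ([O]); (2) $R$
is countable, or is an algebra of countable dimension over a field ([L]); (3)
$R$ is two-sided perfect and its second socle is a finitely generated right ideal
([CH]); (4) $R$ is two-sided perfect and $J$ is a countably generated left ideal
([HS]); (5) $R$ is semiprimary, and either its simple modules are countably
generated over a central subring, or it is an algebra over a field $k$ with
$|k|>\dim_k R/J$ ([I]).

The difficulty in the general case concerns the side on which a dimension is
measured. Let $E$ and $K$ be division rings and $_EV_K$ a bimodule with
$\kappa=\dim V_K$ infinite. Then $V^*={\rm Hom}_K(V,K)$ is a $(K,E)$-bimodule, and
the Erd\H{o}s--Kaplansky theorem ([J] Chapter IX) says that its {\it left}
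dimension is $|K|^{\kappa}$. But if $V$ comes from $J/J^2$, then right
self-injectivity bounds the {\it right} dimension of $V^*$. The two sides can be
compared when the division rings are small over a central subring, as in (2) and
(5). This leaves two questions for arbitrary division rings. (a) When is the
right dimension of $V^*$ also equal to $|K|^{\kappa}$? (b) Does {\bf FC} hold for
rings which are exhausted by right noetherian subrings?

In Section 2, we prove that the right dimension of $V^*$ is $|K|^{\kappa}$ whenever
the finite subsets of $E$ have enough invariant subspaces in some family of fewer
than $|K|^{\kappa}$ finite-dimensional subspaces (Theorem 2.3). The proof is a
diagonal construction, a method that Lawrence used in [L]. The additional point
here is that one step of the construction can exclude a whole finite-dimensional
space over a division subring of $E$, however large that subring is.

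In Section 3, we answer (b) positively for chains of subrings, and for directed
families of fewer than $2^{\aleph_0}$ subrings (Theorem 3.2 and Corollary 3.3). For
chains of right artinian subrings, we show that the perfectness hypothesis can be
dropped altogether (Theorem 3.4).

We do not prove or disprove {\bf FC} in general. In Section 4, we describe what a
counterexample would have to look like (Theorem 4.1). We also show that the dual
of a bimodule over a division ring is never a proper subquotient of the bimodule
(Theorem 4.3). This weakens the condition which Ara, Nicholson and Yousif [ANY]
showed to be sufficient for a counterexample.

Throughout this paper, rings have an identity and subrings contain it. We use the
following standard facts, which can be found in [B], [La] and [NY].

(F1) If $R$ is right self-injective, then $R/J$ is a von Neumann regular right
self-injective ring, and idempotents lift modulo $J$.

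(F2) If $R$ is right self-injective and semiperfect with essential right socle,
then $R_R$ is a cogenerator. In particular, every simple right module embeds in
$R$, and $r(l(A))=A$ for every right ideal $A$.

(F3) If $R$ is left perfect, then $R$ is semiperfect, $J$ is nil, every right
module has essential socle, and $JM\neq M$ for every non-zero left module $M$.

(F4) A nil ideal of a right noetherian ring is nilpotent.

\vspace{0.5cm}

\centerline{\bf 2. The right dimension of a dual bimodule}

\vspace{0.2cm}

In this section, $E$ and $K$ are division rings and $_EV_K$ is a bimodule with
$\kappa=\dim V_K$ infinite. By a subspace of $V$ we mean a right $K$-subspace. The
right action of $E$ on $V^*={\rm Hom}_K(V,K)$ is given by $(gx)(v)=g(xv)$.

\vspace{0.2cm}

{\bf Definition 2.1} A family $\mathcal{W}$ of finite-dimensional subspaces of $V$
is called {\it absorbing} if, for all finite subsets $F\subseteq E$ and
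$Y\subseteq V$, there exists $W\in\mathcal{W}$ with $Y\subseteq W$ and
$FW\subseteq W$.

\vspace{0.2cm}

The members of $\mathcal{W}$ are not required to be invariant under all of $E$.
For instance, $V$ may be a simple bimodule.

\vspace{0.2cm}

{\bf Lemma 2.2} {\it Let $W_0\subseteq W_1\subseteq\cdots\subseteq W_{n+1}$ be
finite-dimensional subspaces of $V$ and let $g_1,\dots,g_n\in V^*$. Put
$$E'=\{x\in E\mid xW_j\subseteq W_j\ \mbox{for all}\ j\}\qquad\mbox{and}\qquad
M=g_1E'+\cdots+g_nE'.$$
Then there exists $j$ with $0\leq j\leq n$ such that every element of $M$ which
vanishes on $W_j$ also vanishes on $W_{j+1}$.}

\vspace{0.2cm}

{\it Proof.} Clearly $E'$ is a subring of $E$. A non-zero $x\in E'$ acts on each
$W_j$ as an injective $K$-linear map, hence as a bijection. So $x^{-1}\in E'$, and
$E'$ is a division ring. Thus $M$ is a right $E'$-space of dimension at most $n$.

Put $M_j=\{g\in M\mid g(W_j)=0\}$. Since $E'W_j\subseteq W_j$, each $M_j$ is an
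$E'$-subspace of $M$. The chain $M_0\supseteq M_1\supseteq\cdots\supseteq M_{n+1}$
has $n+2$ terms, so $M_j=M_{j+1}$ for some $j$. \hfill{$\square$}

\vspace{0.2cm}

The following is the main result of this section.

\vspace{0.2cm}

{\bf Theorem 2.3} {\it If $V$ has an absorbing family $\mathcal{W}$ with
$|\mathcal{W}|<|K|^{\kappa}$, then $\dim V^*_E=|K|^{\kappa}$.}

\vspace{0.2cm}

{\it Proof.} Put $c=|V^*|=|K|^{\kappa}$, and note that $c\geq 2^{\kappa}>\kappa$. Let
$B$ be a basis of $V^*_E$. Then $|B|\leq c$. Suppose that $|B|<c$. Since
$c\leq\max(|B|,|E|,\aleph_0)$, we get $|E|\geq c$. For $0\neq v\in V$, the map
$x\mapsto xv$ embeds $E$ in $V$. Hence $c\leq|V|\leq\max(|K|,\kappa)$, and therefore
$$|K|=c.\eqno{(1)}$$

Fix a basis $(v_{\alpha})_{\alpha<\kappa}$ of $V_K$, and let $V_{\alpha}$ be the span of
the $v_{\beta}$ with $\beta<\alpha$. For a non-zero finite-dimensional subspace $W$,
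let $h(W)$ be the least $\alpha$ such that $W\subseteq V_{\alpha+1}$.

By a {\it test} we mean a finite sequence
$$t=(g_1,\dots,g_n;\ W_0,\dots,W_{n+1}),$$
where $n\geq1$, each $g_i$ lies in $B$, and $W_0\subseteq\cdots\subseteq W_{n+1}$ are
non-zero members of $\mathcal{W}$ with $h(W_0)<\cdots<h(W_{n+1})$. There are at most
$\max(|B|,|\mathcal{W}|,\aleph_0)$ tests. By (1), this number is less than $|K|$.
For each test $t$, let $M(t)$ be the space $M$ of Lemma 2.2. Fix an index $j=j(t)$
as in that lemma, and put $\alpha(t)=h(W_{j+1})$.

We construct $g\in V^*$ by defining $g(v_{\alpha})$ recursively. Assume that $g$ has
been defined on $V_{\alpha}$. For $a\in K$, let $g^a$ be its extension to
$V_{\alpha+1}$ with $g^a(v_{\alpha})=a$. If $t$ is a test with $\alpha(t)=\alpha$ and
$j=j(t)$, we say that $t$ {\it forbids} $a$ when $g^a$ agrees on $W_{j+1}$ with some
element of $M(t)$.

We claim that $t$ forbids at most one element of $K$. Suppose that $g^a$ and $g^b$
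agree on $W_{j+1}$ with $m\in M(t)$ and $m'\in M(t)$, respectively. Since
$h(W_j)<\alpha$, we have $W_j\subseteq V_{\alpha}$. So $m-m'$ vanishes on $W_j$, and
hence on $W_{j+1}$ by the choice of $j$. Since $h(W_{j+1})=\alpha$, the space
$W_{j+1}$ contains a vector $v_{\alpha}+u$ with $u\in V_{\alpha}$. Evaluating at this
vector gives $a+g(u)=b+g(u)$. Thus $a=b$, as claimed.

There are fewer than $|K|$ tests, so we may choose for $g(v_{\alpha})$ an element
which is not forbidden by any test $t$ with $\alpha(t)=\alpha$. This completes the
construction, and it ensures that
$$g\notin M(t)\quad\mbox{for every test}\ t.\eqno{(2)}$$

On the other hand, $g=g_1x_1+\cdots+g_nx_n$ for some $n\geq1$, $g_i\in B$ and
$x_i\in E$. Put $F=\{x_1,\dots,x_n\}$. Because $\mathcal{W}$ is absorbing, we can
choose $F$-invariant members $W_0,\dots,W_{n+1}$ of $\mathcal{W}$ one after another,
so that $v_0\in W_0$ and $W_{j+1}$ contains both $W_j$ and $v_{h(W_j)+1}$. Together
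with $g_1,\dots,g_n$, they form a test $t$ with $g\in M(t)$. This contradicts (2).
\hfill{$\square$}

\vspace{0.2cm}

We say that $E$ acts {\it locally finitely} on $V$ if the family of all
finite-dimensional subspaces is absorbing.

\vspace{0.2cm}

{\bf Corollary 2.4} {\it We have $\dim V^*_E=|K|^{\kappa}$ in each of the following
cases.}

(1) {\it $V$ is the union of an ascending chain $W_0\subseteq W_1\subseteq\cdots$ of
finite-dimensional subspaces, and each finite subset of $E$ leaves infinitely many
of the $W_n$ invariant.}

(2) {\it $E$ acts locally finitely on $V$, and some finite subset $F_0$ of $E$ has
fewer than $|K|^{\kappa}$ finite-dimensional invariant subspaces.}

\vspace{0.2cm}

{\it Proof.} In (1), the $W_n$ form a countable absorbing family. In (2), the
finite-dimensional $F_0$-invariant subspaces form an absorbing family, as one sees
by applying local finiteness to $F\cup F_0$. Now apply Theorem 2.3.
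\hfill{$\square$}

\vspace{0.2cm}

{\it Remark.} In terms of column-finite matrices, (1) says that any finitely many
elements of $E$ are simultaneously block upper triangular with finite blocks, with
respect to one fixed basis. The block structure may depend on the elements.

\vspace{0.5cm}

\centerline{\bf 3. Unions of noetherian subrings}

\vspace{0.2cm}

In this section, we apply Theorem 2.3 to self-injective rings. We write $S=R/J$
and $\overline{J}=J/J^2$. If $S$ is semisimple and $e,f$ are primitive idempotents
of $S$, then $e\overline{J}f$ is a bimodule over the division rings $eSe$ and
$fSf$. The identification of ${\rm Hom}_R(\overline{J},R)$ in the next proof is
classical.

\vspace{0.2cm}

{\bf Lemma 3.1} {\it Let $R$ be a left perfect right self-injective ring, and let
$\lambda$ be an infinite cardinal such that the right ideal $l(J^2)$ is generated
by at most $\lambda$ elements. Let $e,f$ be primitive idempotents of $S$, and put
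$E=eSe$, $K=fSf$ and $V=e\overline{J}f$. Then $\dim V^*_E\leq\lambda$.}

\vspace{0.2cm}

{\it Proof.} Each $a\in l(J^2)$ defines a homomorphism $\overline{J}\to R$ by left
multiplication. This gives a homomorphism of right $R$-modules
$$l(J^2)\longrightarrow{\rm Hom}_R(\overline{J},R)
={\rm Hom}_S(\overline{J},{\rm Soc}(R_R)),$$
which is onto because $R_R$ is injective. Here the right action on the Hom groups
comes from the left action on $\overline{J}$. By (F2) and (F3), the simple module
$fS$ is isomorphic to a direct summand of ${\rm Soc}(R_R)$. Therefore the right
$S$-module $H={\rm Hom}_S(\overline{J},fS)$ is generated by at most $\lambda$
elements. As $Se$ has finite dimension over $E$, we get $\dim(He)_E\leq\lambda$.

Restriction to $V$ gives an $E$-linear map $He\to V^*$. We show that it is onto.
The submodule $VS\cong V\otimes_KfS$ is a direct summand of the semisimple module
$\overline{J}_S$. So each $g\in V^*$ extends to some $\varphi\in H$, and
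$\varphi e\in He$ also restricts to $g$. The assertion follows. \hfill{$\square$}

\vspace{0.2cm}

We now prove the first of our two results on rings.

\vspace{0.2cm}

{\bf Theorem 3.2} {\it Let $R$ be a left perfect right self-injective ring which is
the union of a directed family $(R_i)_{i\in I}$ of right noetherian subrings.
Assume that $|I|<2^{\aleph_0}$, or that $|I|$ is less than the cardinality of each
simple factor of $R/J$. Then $R$ is quasi-Frobenius.}

\vspace{0.2cm}

{\it Proof.} If $I$ is finite, then $R$ is right noetherian and we are done. So
let $\lambda=|I|$ be infinite. Each right ideal $A$ of $R$ is the union of the
$A\cap R_i$, and each $A\cap R_i$ is finitely generated over $R_i$. Hence $A$ is
generated by at most $\lambda$ elements.

Put $N_i=J\cap R_i$, and let $U_i$ be the image of $N_iR$ in $\overline{J}$. Then
$U_i$ is a right $S$-module of finite length and $R_iU_i\subseteq U_i$. Moreover,
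$\overline{J}$ is the directed union of the $U_i$.

We first prove that $\overline{J}_S$ has finite length. Otherwise there are
primitive idempotents $e,f$ of $S$ such that $V=e\overline{J}f$ has infinite
dimension $\kappa$ over $K=fSf$. Put $E=eSe$ and $W_i=eU_if$. Each $W_i$ is a
finite-dimensional subspace of $V$.

Let $F\subseteq E$ and $Y\subseteq V$ be finite. Choose $i$ such that $R_i$ contains
a preimage in $R$ of each element of $F$ and a preimage in $J$ of each element of
$Y$. Then $Y=eYf\subseteq W_i$. For $x\in F$ we have $xe=ex$, and so
$xW_i=exU_if\subseteq W_i$. Thus the $W_i$ form an absorbing family.

Either hypothesis on $|I|$ gives $\lambda<|K|^{\kappa}$. So
$\dim V^*_E=|K|^{\kappa}>\lambda$ by Theorem 2.3, which contradicts Lemma 3.1.

It follows that $J=NR+J^2$, where $N=N_i$ for some $i$. We claim that
$$J^k=N^kR+J^{k+1}\quad\mbox{for all}\ k\geq1.\eqno{(3)}$$
Indeed, if (3) holds for $k$, then
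$$J^{k+1}=(NR+J^2)J^k=NJ^k+J^{k+2}=N^{k+1}R+J^{k+2}.$$
By (F3) and (F4), $N^k=0$ for some $k$. Then $J^k=J\cdot J^k$ by (3), and so
$J^k=0$ by (F3). Each $N^j$ is a finitely generated right ideal of $R_i$, so (3)
also shows that each $J^j/J^{j+1}$ has finite length on the right. Hence $R$ is
right artinian, and it is quasi-Frobenius. \hfill{$\square$}

\vspace{0.2cm}

{\bf Corollary 3.3} {\it A left perfect right self-injective ring which is the
union of a chain of right noetherian subrings is quasi-Frobenius. In particular,}
{\bf FC} {\it holds for all unions of chains of right noetherian subrings.}

\vspace{0.2cm}

{\it Proof.} If the chain has a countable cofinal subchain, apply Theorem 3.2.
Otherwise every sequence $a_1,a_2,\dots$ in $R$ lies in a single member $R_i$ of
the chain. Then $a_n\in a_1R_i+\cdots+a_{n-1}R_i$ for all large $n$. So $R$ is right
noetherian, and hence quasi-Frobenius. \hfill{$\square$}

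\vspace{0.2cm}

For artinian subrings, no hypothesis on the radical is needed. Step 2 below
follows the pattern of Lawrence's argument in [L]. It is applied to right ideals
which are stable under left multiplication by the subrings, and this is what makes
a chain condition on the right sufficient.

\vspace{0.2cm}

{\bf Theorem 3.4} {\it A right self-injective ring which is the union of a chain of
right artinian subrings is quasi-Frobenius.}

\vspace{0.2cm}

{\it Proof.} As in the proof of Corollary 3.3, we may assume that
$R=\bigcup_{n\geq0}R_n$, where $R_0\subseteq R_1\subseteq\cdots$ are right artinian
subrings.

{\it Step 1: $R$ is semiperfect.} By (F1), it suffices to show that the regular
right self-injective ring $S$ has no infinite family $(e_i)_{i\in\mathbb{N}}$ of
non-zero orthogonal idempotents. Suppose that it has one. Choose an idempotent $e$
such that $\bigoplus_ie_iS$ is essential in $eS$. Then
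$$H=\Big(\bigoplus_ie_iS\Big)\oplus(1-e)S$$
is an essential right ideal of $S$.

For $A\subseteq\mathbb{N}$, the projection of $H$ onto $\bigoplus_{i\in A}e_iS$ is left
multiplication by some $x_A\in S$. A regular ring is right nonsingular, so an
element of $S$ is determined by its action on $H$. Hence $x_Ax_B=x_{A\cap B}$, and
the $x_A$ are $2^{\aleph_0}$ distinct commuting idempotents.

In a right artinian ring, any set of commuting idempotents is finite, since it
generates a Boolean algebra without infinite orthogonal families. But $S$ is the
union of the countably many right artinian images of the $R_n$. So there can only
be countably many $x_A$, which is a contradiction.

{\it Step 2: putting $N_m=J\cap R_m$, we have $l(N_m)=l(J)$ for some $m$.} The
$l(N_m)$ form a descending chain with intersection $l(J)$. Suppose that this chain
is not eventually constant.

If $m\geq n$, then $R_nN_m\subseteq N_m$, and so $R_n\cap l(N_m)$ is a two-sided
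ideal of $R_n$. Since $R_n$ is right artinian, there exists $m(n)\geq n$ such that
$$R_n\cap l(N_{m(n)})\subseteq l(J).\eqno{(4)}$$
Say that $a,b\in R$ {\it agree on} a set $X$ if $a-b\in l(X)$. We construct
elements $a_n\in R$ and integers $k_0<k_1<\cdots$ with $k_n\geq m(n)$ such that

(i) $a_{n+1}$ agrees with $a_n$ on $N_{k_n}$, and

(ii) no element of $R_n$ agrees with $a_{n+1}$ on $N_{k_{n+1}}$.

Start with $a_0=0$ and $k_0=m(0)$. Given $a_n$ and $k_n$, choose $k_{n+1}>k_n$ with
$k_{n+1}\geq m(n+1)$ for which there exists
$b\in l(N_{k_n})\setminus l(N_{k_{n+1}})$. Suppose that $a_n$ and $a_n+b$ agree on
$N_{k_{n+1}}$ with $x\in R_n$ and $y\in R_n$, respectively. Then
$y-x\in R_n\cap l(N_{k_n})$, so $y-x\in l(J)$ by (4). This forces
$b\in l(N_{k_{n+1}})$, contrary to its choice. Hence one of $a_n$ and $a_n+b$
satisfies (ii), and we take it as $a_{n+1}$. It also satisfies (i).

By (i), there is a homomorphism $J=\bigcup_nN_{k_n}R\to R$ which is left
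multiplication by $a_n$ on $N_{k_n}R$. As $R_R$ is injective, it is left
multiplication by some $a\in R$. Now $a\in R_n$ for some $n$, and $a$ agrees with
$a_{n+1}$ on $N_{k_{n+1}}$. This contradicts (ii).

{\it Step 3: $R$ is right artinian.} Put $N=N_m$, with $m$ as in Step 2. This is an
ideal of $R_m$ which contains no non-zero idempotent, so it is nilpotent. For
$0\neq a\in R$, take the largest $j\geq0$ with $aN^j\neq0$, where $N^0=R_m$. Then
$$0\neq aN^j\subseteq l(N)=l(J)={\rm Soc}(R_R),$$
the last equality holding by Step 1. So ${\rm Soc}(R_R)$ is essential, and (F2)
gives
$$J=r(l(J))=r(l(NR))=NR.$$
Hence $J^k=N^kR$ for all $k\geq1$, by induction. Thus $J$ is nilpotent and its
powers are finitely generated right ideals. Therefore $R$ is right artinian, and it
is quasi-Frobenius. \hfill{$\square$}

\vspace{0.2cm}

The following two well-known rings show that neither ``artinian'' nor ``chain''
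can be relaxed in Theorem 3.4.

\vspace{0.2cm}

{\bf Example 3.5} Let $\mathbb{Z}_p$ be the ring of $p$-adic integers. Osofsky's ring
$\mathbb{Z}_p\ltimes\mathbb{Z}(p^{\infty})$ (see [O]) is self-injective and is not
quasi-Frobenius. It is the union of the chain of noetherian subrings
$\mathbb{Z}_p\ltimes\mathbb{Z}/p^n\mathbb{Z}$. So perfectness cannot be omitted from
Corollary 3.3.

\vspace{0.2cm}

{\bf Example 3.6} The ring $\mathbb{F}_2^{\mathbb{N}}$ is self-injective and is not
quasi-Frobenius. It is the directed union of its $2^{\aleph_0}$ finite subrings.

\vspace{0.5cm}

\centerline{\bf 4. Faith's Conjecture and self-dual bimodules}

\vspace{0.2cm}

For semiprimary rings, the results of Section 2 can be applied without reference
to subrings. This gives the following restriction on counterexamples to {\bf FC}.

\vspace{0.2cm}

{\bf Theorem 4.1} {\it Let $R$ be a semiprimary right self-injective ring which is
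not quasi-Frobenius, and let $\kappa$ be the length of $\overline{J}_S$. Then $\kappa$
is infinite. Choose primitive idempotents $e,f$ of $S$ such that
$V=e\overline{J}f$ has dimension $\kappa$ over $K=fSf$. Then one of the following
holds.}

(1) {\it Some finitely generated subring of $eSe$ moves some vector of $V$ through
an infinite-dimensional subspace.}

(2) {\it Every finite subset of $eSe$ has at least $|K|^{\kappa}$ finite-dimensional
invariant subspaces in $V$.}

\vspace{0.2cm}

{\it Proof.} Each $J^i/J^{i+1}$ is a quotient of the $i$-th tensor power of
$\overline{J}$ over $S$. If $\kappa$ were finite, then $R$ would be right artinian and
hence quasi-Frobenius. So $\kappa$ is infinite, and each of these finitely many
layers has right length at most $\kappa$. Thus every right ideal of $R$ is generated
by at most $\kappa$ elements, and Lemma 3.1 gives
$\dim V^*_{eSe}\leq\kappa<|K|^{\kappa}$. If (1) fails, then $eSe$ acts locally finitely
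on $V$, and (2) follows from Corollary 2.4(2). \hfill{$\square$}

\vspace{0.2cm}

Now let $D$ be a division ring and $V$ a $(D,D)$-bimodule. Ara, Nicholson and Yousif
showed in [ANY] that an infinite-dimensional $V$ with $V\cong V^*$ would give a
counterexample to {\bf FC}. We show that it is enough for $V^*$ to be a subquotient
of $V$. For a subspace $X$ of $V$, we write $X^{\bot}=\{g\in V^*\mid g(X)=0\}$.

\vspace{0.2cm}

{\bf Lemma 4.2} {\it Let $\delta$ be a limit ordinal and $(X_{\alpha})_{\alpha<\delta}$ a
descending chain of subspaces of $V$ such that $X_{\alpha}\neq X_{\alpha+1}$ for
cofinally many $\alpha$. Then
$(\bigcap_{\alpha}X_{\alpha})^{\bot}\neq\bigcup_{\alpha}X_{\alpha}^{\bot}$.}

\vspace{0.2cm}

{\it Proof.} Put $X=\bigcap_{\alpha}X_{\alpha}$. Whenever $X_{\alpha}\neq X_{\alpha+1}$,
choose $w_{\alpha}\in X_{\alpha}\setminus X_{\alpha+1}$. These vectors are linearly
independent modulo $X$, because the least index $\alpha$ in a non-trivial relation
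would give $w_{\alpha}\in X_{\alpha+1}$. So some $g\in X^{\bot}$ takes the value $1$ on
every $w_{\alpha}$. This $g$ lies in no $X_{\alpha}^{\bot}$. \hfill{$\square$}

\vspace{0.2cm}

{\bf Theorem 4.3} {\it Let $A\subseteq B$ be sub-bimodules of $V$. If $B/A\cong V^*$ as
bimodules, then $A=0$ and $B=V$.}

\vspace{0.2cm}

{\it Proof.} Let $\pi:B\to V^*$ be an epimorphism with kernel $A$. For a
sub-bimodule $X$ of $V$, put $X'=\pi^{-1}(X^{\bot})$, which is again a sub-bimodule.
The map $X\mapsto X'$ is injective and order-reversing, and it takes unions of
chains to intersections. Also $V'=A$ and $0'=B$.

Define sub-bimodules $A_{\alpha}$ and $B_{\alpha}$ for all ordinals $\alpha$ by
$$A_0=0,\qquad B_0=V,\qquad A_{\alpha+1}=B_{\alpha}',\qquad B_{\alpha+1}=A_{\alpha}',$$
and by $A_{\delta}=\bigcup_{\alpha<\delta}A_{\alpha}$ and
$B_{\delta}=\bigcap_{\alpha<\delta}B_{\alpha}$ for limit ordinals $\delta$. We check by
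induction that the $A_{\alpha}$ ascend and the $B_{\alpha}$ descend. At successors this
holds because the map is order-reversing. At a limit $\delta$ we have
$$B_{\delta+1}=\bigcap_{\alpha<\delta}A_{\alpha}'=B_{\delta}\qquad\mbox{and}\qquad
A_{\delta+1}=B_{\delta}'\supseteq\bigcup_{\alpha<\delta}B_{\alpha}'=A_{\delta}.\eqno{(5)}$$

Suppose that $(A,B)\neq(0,V)$. We prove by induction that
$$(A_{\alpha},B_{\alpha})\neq(A_{\alpha+1},B_{\alpha+1})\quad\mbox{for all}\ \alpha.
\eqno{(6)}$$
For $\alpha=0$ this is our assumption. It passes from $\alpha$ to $\alpha+1$ because
$X\mapsto X'$ is injective. Let $\delta$ be a limit ordinal, and assume (6) below
$\delta$. For each $\alpha<\delta$, either $B_{\alpha}\neq B_{\alpha+1}$ or
$A_{\alpha}\neq A_{\alpha+1}$, and in the latter case $B_{\alpha+1}\neq B_{\alpha+2}$. So
Lemma 4.2 applies to $(B_{\alpha})_{\alpha<\delta}$. It shows that the inclusion in (5)
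is strict, which proves (6) for $\delta$.

By (6) and monotonicity, the pairs $(A_{\alpha},B_{\alpha})$ are distinct for all
ordinals $\alpha$. This is impossible, since the sub-bimodules of $V$ form a set.
\hfill{$\square$}

\vspace{0.2cm}

{\bf Corollary 4.4} {\it Let $V_D$ be infinite-dimensional, and assume that $V^*$ is
isomorphic to a subquotient of the bimodule $V$. Then} {\bf FC} {\it fails for a
local ring with $J^3=0$. Moreover, $V$ has no absorbing family of cardinality less
than $|D|^{\dim V_D}$.}

\vspace{0.2cm}

{\it Proof.} By Theorem 4.3, there is a bimodule isomorphism $\theta:V\to V^*$. The
last assertion therefore follows from Theorem 2.3. For the first, we use the ring
of [ANY]. Let $R=D\oplus V\oplus D$, with multiplication
$$(d,v,p)(d',v',p')=(dd',\ dv'+vd',\ dp'+\theta(v)(v')+pd').$$
This is a local ring with $J^3=0$, and it is not right artinian. Let $\tau:R\to D$
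be the third projection. The map $R\to{\rm Hom}_D(R_D,D_D)$ which sends $a$ to
$\tau(a\,\cdot\,)$ is a homomorphism of right $R$-modules. It is bijective because
$\theta$ is. Since ${\rm Hom}_D(R_D,D_D)$ is an injective right $R$-module, $R$ is
right self-injective. \hfill{$\square$}

\vspace{0.2cm}

We have not been able to exclude either alternative in Theorem 4.1. In particular,
we do not know whether the bound on $|I|$ in Theorem 3.2 can be removed.

\vspace{0.5cm}

\centerline{\bf References}

\vspace{0.2cm}

\begin{description}
\item[{[ANY]}] P. Ara, W. K. Nicholson and M. F. Yousif, A look at the Faith
conjecture, Glasgow Math. J. 42 (2000), 391--404.

\item[{[B]}] H. Bass, Finitistic dimension and a homological generalization of
semi-primary rings, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\item[{[CH]}] J. Clark and D. V. Huynh, A note on perfect self-injective rings,
Quart. J. Math. Oxford 45 (1994), 13--17.

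\item[{[HS]}] D. Herbera and A. Shamsuddin, On self-injective perfect rings, Canad.
Math. Bull. 39 (1996), 55--58.

\item[{[I]}] M. C. Iovanov, On semi-primary self-injective rings and Faith's
quasi-Frobenius conjecture, Proc. Edinb. Math. Soc. 58 (2015), 219--229.

\item[{[J]}] N. Jacobson, Lectures in Abstract Algebra II: Linear Algebra, Van
Nostrand, 1953.

\item[{[La]}] T. Y. Lam, Lectures on Modules and Rings, Graduate Texts in
Mathematics 189, Springer, 1999.

\item[{[L]}] J. Lawrence, A countable self-injective ring is quasi-Frobenius, Proc.
Amer. Math. Soc. 65 (1977), 217--220.

\item[{[NY]}] W. K. Nicholson and M. F. Yousif, Quasi-Frobenius Rings, Cambridge
Tracts in Mathematics 158, Cambridge University Press, 2003.

\item[{[O]}] B. L. Osofsky, A generalization of quasi-Frobenius rings, J. Algebra 4
(1966), 373--387.

\item[{[PD]}] S. Peng and G. Dai, Finite comparison and countable injective hulls,
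arXiv:2610.32544.
\end{description}

\end{document}
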